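\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\GbE}{\mathrm{G}\beta\mathrm{E}}
\newcommand{\GBE}{\mathrm{G}\beta'\mathrm{E}}
\newcommand{\Dir}{\mathsf{D}}
\newcommand{\Gam}{\mathsf{G}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ai}{\operatorname{Ai}}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}

\begin{document}

\title[Duality for ratios of characteristic polynomials]{Duality for ratios of characteristic polynomials for all $\beta$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Gaussian $\beta$-Ensemble of size $N$ is studied in an arbitrary external field. For every $\beta>0$, the average of $n$ characteristic polynomials divided by $m$ characteristic polynomials to the power $\beta/2$ is shown to equal an average over $n+m$ variables, with an explicit weight that depends neither on $N$ nor on the field. The denominators may be evaluated on both sides of the real axis. At the edge of the spectrum, the ratios converge to a two-species integral of the Kontsevich type. For rational $\beta$, this gives finite-dimensional integral formulae for the correlations of all orders, both at finite $N$ and for the Airy$_\beta$ process. The proofs use a hyperbolic version of the function ${}_0\F_0$ and a terminating expansion for the deformed Calogero operator.
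\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Desrosiers \cite{De} proved two dualities for the Gaussian $\beta$-Ensemble in an external field, one for products of characteristic polynomials and one for products of their inverses. Ratios, which are the quantities that determine the eigenvalue correlations, were left open. This article gives the duality for ratios.

\subsection{$\beta$-Ensembles with an external field}

Throughout, $\beta>0$, $\theta=\beta/2$ and $\beta'=4/\beta$. Write $p_k(x)=\sum_ix_i^k$ and $V(x)=\prod_{i<j}|x_i-x_j|$. Let $\F_N={}_0\F_0^{(2/\beta)}$ be the hypergeometric function of two sets of $N$ variables. The ensemble with external field $f$ and variance $\tau>0$ is defined by
\begin{equation}\label{gbe}
\big\langle g(x)\big\rangle_{x\in\GbE_N(f)}=\frac{1}{c_N\tau^{d_N}}\int_{\R^N}g(x)\,e^{-(p_2(x)+p_2(f))/2\tau}\,\F_N(f/\tau;x)\,V(x)^\beta\,dx,
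\end{equation}
where
\begin{equation}
c_N=(2\pi)^{N/2}N!\prod_{j=1}^N\frac{\Gamma(j\theta)}{\Gamma(\theta)},\qquad d_N=\frac{N+\theta N(N-1)}{2}.
\end{equation}
This is the law at time $\tau$ of Dyson's Brownian motion started from $f$. The normalisation of \cite{De} is $\tau=1/2$. The symbols $\F'_n$, $c'_n$, $d'_n$ refer to $\beta'$ in place of $\beta$.

The function to be averaged is
\begin{equation}\label{Pi}
\Pi(s,t;x)=\prod_{k=1}^N\frac{\prod_{j=1}^n(s_j-x_k)}{\prod_{l=1}^m(t_l-x_k)^{\beta/2}},
\end{equation}
where the $t_l$ are not real. All powers are principal. Let $\C_\pm$ be the open upper and lower half-planes. After a relabelling,
\[
t=(t^+,t^-)\in\T_{\mu,\nu}:=\C_+^\mu\times\C_-^\nu,\qquad \mu+\nu=m .
\]

\subsection{Some results}

The dual side has two ingredients. The first is an ensemble of signature $(\mu,\nu)$. For $w=(u,v)\in\T_{\mu,\nu}$, put
\[
R(u,v)^c=\prod_{i,j}\Big(\frac{u_i-v_j}{\ii}\Big)^c .
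\]
Fix any $\eta>0$, let $\mathcal L_\eta=(\R+\ii\eta)^\mu\times(\R-\ii\eta)^\nu$, and define
\begin{multline}\label{hyp}
\big\langle g(w)\big\rangle_{w\in\GbE_{\mu,\nu}(t)}=\frac{1}{c_\mu c_\nu\tau^{d_m}}\int_{\mathcal L_\eta}g(w)\,e^{-(p_2(w)+p_2(t))/2\tau}\\ \times\F_{\mu,\nu}(t/\tau;w)\,V(u)^\beta V(v)^\beta R(u,v)^\beta\,dw .
\end{multline}
The kernel $\F_{\mu,\nu}$ is the explicit integral \eqref{defF}. It equals $\F_m$ when $\mu\nu=0$.

The second ingredient is a differential operator in $y=(y_1,\ldots,y_n)$ and $w=(w_1,\ldots,w_m)$. Let
\[
\Delta^{\theta}_x=\sum_i\partial_{x_i}^2+2\theta\sum_{i<j}\frac{\partial_{x_i}-\partial_{x_j}}{x_i-x_j},
\]
\begin{equation}\label{L}
L_0=-\theta\,\Delta^{1/\theta}_y+\Delta^\theta_w,\qquad L=L_0+2\sum_{j,l}\frac{1}{y_j-w_l}\big(\theta\partial_{y_j}+\partial_{w_l}\big).
\end{equation}
Thus $L$ is the deformed Calogero operator of \cite{SV}, and $L_0$ is its decoupled part. Set
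\begin{equation}\label{D}
\D=\sum_{k=0}^{nm}\frac{(\tau/2)^k}{k!}A_k,\qquad A_0=1,\qquad A_{k+1}=A_kL-L_0A_k .
\end{equation}
For instance, $\D=1$ if $nm=0$, and $\D=1+\tau(y-w)^{-1}(\theta\partial_y+\partial_w)$ if $n=m=1$.

\begin{proposition}\label{main}
Let $\beta>0$, $N\geq1$ and $n,\mu,\nu\geq0$. For $f\in\R^N$, the function $(\D\Pi)(y,w;f)$ is a polynomial in $y$ and is holomorphic in $w\in\T_{\mu,\nu}$. For all $s\in\C^n$ and $t\in\T_{\mu,\nu}$,
\begin{equation}\label{eqmain}
\big\langle\Pi(s,t;x)\big\rangle_{x\in\GbE_N(f)}=\Big\langle\big\langle(\D\Pi)(\ii\sqrt\theta\,y,w;f)\big\rangle_{y\in\GBE_n(-\ii s/\sqrt\theta)}\Big\rangle_{w\in\GbE_{\mu,\nu}(t)} .
\end{equation}
\end{proposition}

On the right, $N$ and $f$ occur only in the product $\Pi$. Once the two kernels are written out, the right-hand side is an integral of dimension $n(n+1)/2+m(m+1)/2$, built from powers and exponentials of algebraic functions. Without external field, the operator $\D$ can be replaced by a product.

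\begin{proposition}\label{zero}
Let $\beta>0$, $N\geq m$, $s\in\C^n$ and $t\in\T_{\mu,\nu}$. Then
\begin{multline}\label{eqzero}
\big\langle\Pi(s,t;x)\big\rangle_{x\in\GbE_N(0)}=Ke^{-\ii\pi\theta N(\mu-\nu)/2}\int_{\R_+^\mu\times\R_-^\nu}Q(s;\xi)\,\F_{\mu,\nu}(t;\ii\xi)\\ \times e^{-\tau p_2(\xi)/2}\prod_{l=1}^m|\xi_l|^{\theta(N-m+1)-1}\,V(\xi)^\beta\,d\xi,
\end{multline}
where $K=(2\pi)^{m/2}\big/\big(c_\mu c_\nu\prod_{l=0}^{m-1}\Gamma(\theta(N-l))\big)$ and, with $Y=\ii\sqrt\theta\,y$,
\[
Q(s;\xi)=\Big\langle\prod_jY_j^{N-m}\prod_{j,l}(Y_j+\ii\tau\xi_l)\Big\rangle_{y\in\GBE_n(-\ii s/\sqrt\theta)} .
\]
\end{proposition}

Section 5 derives the soft edge limit of the ratios for all $\beta>0$ (Proposition~\ref{edge}), and the correlations of all orders for rational $\beta$ (Propositions~\ref{corr} and~\ref{airy}).

The case $m=0$ of Proposition~\ref{main} is the first duality of \cite{De}, which itself extends work of Baker and Forrester \cite{BF}; see also \cite{Fo13} and the survey \cite{Fo25}. The case $n=\nu=0$ is the second duality of \cite{De}, with the position of the contour made explicit. The cases $nm>0$ and $\mu\nu>0$ appear to be new for general $\beta$. In the latter, a new kernel is unavoidable. With $\F_m$ in place of $\F_{\mu,\nu}$, the right-hand side of \eqref{eqmain} would be entire in $t$. The left-hand side is not: for $\beta=2$, $n=0$ and $N=\mu=\nu=1$, it blows up when $t^+$ and $t^-$ approach the same real point. Both extensions are needed to reach the two-point function.

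For $\beta=1,2,4$, ratios are accessible through determinants and Pfaffians \cite{BS,ASW} or through supermatrices \cite{DE}. Proposition~\ref{zero} is a general $\beta$ form of the representation of Fyodorov and Strahov \cite{Fy,FS}, and $\F_{\mu,\nu}$ plays the part of their integral over $U(\mu,\nu)$. For general $\beta$ and no external field, Desrosiers and Liu \cite{DL1} found holonomic systems and super-Jack series for ratios. They also obtained the edge limit of products, and hence of the correlations for even $\beta$ \cite{DL2}. Bourgade and Huang \cite{BH} recently used the limiting holonomic systems to characterise the Sine$_\beta$ and Airy$_\beta$ processes for rational $\beta$. The idea of reaching rational $\beta$ through ratios appears there and, for the circular ensemble, in \cite{Ok}. Formulae of a different nature, valid for all $\beta$, express the limiting correlations or their Laplace transforms as expectations of Brownian functionals \cite{GXZ} or of random entire functions \cite{AN}.

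\section{Preliminary definitions}

In what follows, $\|\cdot\|$ is the maximum norm. Unindexed $C$ and $c$ in inequalities are positive constants that may change from line to line. If $t$ is a list of variables, $t'$ is the list with its last entry removed.

\subsection{The function ${}_0\F_0$}

The following facts are standard \cite{BF,Ro}. The function $\F_N(x;y)$ is entire, symmetric in each set of variables, and invariant under $x\leftrightarrow y$. It satisfies
\begin{equation}\label{cov}
\begin{gathered}
\F_N(cx;y)=\F_N(x;cy),\\
\F_N(x+c;y)=e^{cp_1(y)}\F_N(x;y),\qquad \F_N(x;y+c)=e^{cp_1(x)}\F_N(x;y),
\end{gathered}
\end{equation}
and $\Delta_y^\theta\F_N(x;y)=p_2(x)\F_N(x;y)$. For real $f$, the weight in \eqref{gbe} is a probability density, namely the heat kernel of $\frac12\Delta^\theta$. Its moments are bounded for bounded $\tau$, and it concentrates on the permutations of $f$ as $\tau\to0$. For a symmetric polynomial $g$ and any complex $f$,
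\begin{equation}\label{heatpoly}
\langle g(x)\rangle_{x\in\GbE_N(f)}=(e^{\tau\Delta^\theta/2}g)(f).
\end{equation}

\subsection{Interlacing}

Consider the Dirichlet law on the simplex $\{\rho_i\geq0,\ p_1(\rho)=1\}$, and its analogue on $\R_+^N$:
\[
\Dir(d\rho)=\frac{\Gamma(N\theta)}{\Gamma(\theta)^N}\prod_{i=1}^N\rho_i^{\theta-1}\,d\rho,\qquad \Gam(dr)=\frac1{\Gamma(\theta)^N}\prod_{i=1}^Nr_i^{\theta-1}\,dr .
\]
For $w\in\C^N$, let $w^\rho$ and $w\oplus r$ denote the zeros, respectively $N-1$ and $N$ in number, of
\[
\prod_j(z-w_j)\sum_i\frac{\rho_i}{z-w_i}\qquad\text{and}\qquad\prod_j(z-w_j)\Big(1-\sum_i\frac{r_i}{z-w_i}\Big).
\]
Suppose that the $w_i$ are real and distinct. Then $w'=w^\rho$ runs over the sets with one point in each gap of $w$. Likewise, $w'=w\oplus r$ runs over the sets with one point in each gap and one point above $\max w$. By the Dixon--Anderson change of variables \cite{FR}, both $\prod\rho_i^{\theta-1}d\rho$ and $\prod r_i^{\theta-1}dr$ become
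\begin{equation}\label{DA}
\Lambda(w,w')V(w')^\beta dw',\qquad \Lambda(w,w')=\big(V(w)V(w')\big)^{1-\beta}\prod_{i,j}|w_i-w'_j|^{\theta-1}.
\end{equation}
The recursion of Guhr and Kohler \cite{GK} (see also \cite{OO,FR}) reads
\begin{equation}\label{GK}
\F_N(t;w)=\int e^{t_N(p_1(w)-p_1(w^\rho))}\,\F_{N-1}(t';w^\rho)\,\Dir(d\rho).
\end{equation}
Both sides are entire, so it holds for complex arguments. The points $w^\rho$ lie in the convex hull of $w$, by the Gauss--Lucas argument, and $p_1(w)-p_1(w^\rho)=\sum\rho_iw_i$. Iterating \eqref{GK} therefore gives
\begin{equation}\label{hull}
\F_N(t;w)=\mathbb E\,e^{\sum_lt_l\omega_l},\qquad \omega_l\in\operatorname{conv}(w),\qquad p_1(\omega)=p_1(w),
\end{equation}
where the law of $\omega$ does not depend on $t$.

For $r\in\R_+^N$, the set $u\oplus\ii r$ is the spectrum of $\operatorname{diag}(u)+\ii\sqrt r\sqrt r^{\,\mathrm t}$. Bring this matrix to triangular form by a unitary conjugation, and apply Schur's theorem on diagonal entries to its Hermitian and anti-Hermitian parts. One finds that $\re(u\oplus\ii r)$ is a convex combination of permutations of $\re u$, and that
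\begin{equation}\label{range}
\min\im(u\oplus\ii r)\geq\min\im u,\qquad p_1(u\oplus\ii r)=p_1(u)+\ii p_1(r).
\end{equation}
For real $a$, formula \eqref{hull} with the two arguments exchanged shows that $\F_N(a;\cdot)$ is the Laplace transform of a probability measure on $\R^N$. It is thus convex and symmetric on $\R^N$, and
\begin{equation}\label{convex}
|\F_N(a;u)|\leq\F_N(a;\re u),\qquad \F_N\big(a;\re(u\oplus\ii r)\big)\leq\F_N(a;\re u).
\end{equation}

The next lemma is a continuous Pieri rule; compare \cite{Cu}. A proof of the form needed here is included.

\begin{lemma}\label{pieri}
Let $x,u\in\C^N$ and $\re(z-x_k)>0$ for all $k$. Then
\[
\int_{\R_+^N}e^{-zp_1(r)}\F_N(x;u\oplus r)\,\Gam(dr)=\prod_k(z-x_k)^{-\theta}\,\F_N(x;u).
\]
\end{lemma}

\begin{proof}
The points $u\oplus r$ lie in the numerical range of $\operatorname{diag}(u)+\sqrt r\sqrt r^{\,\mathrm t}$. Their imaginary parts are therefore bounded, and their real parts are bounded below. By \eqref{hull}, the integrand is $O(e^{-cp_1(r)})$, locally uniformly in the parameters. Both sides are thus holomorphic, and one may take $x,u,z$ real. Consider
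\[
\frac{\Gamma(\theta)}{\Gamma((N+1)\theta)}\,M^{N\theta}e^{-zM}\,\F_{N+1}(x,z;u,M),\qquad M\to+\infty.
\]
Apply \eqref{GK} with $\rho_i=r_i/M$ for $i\leq N$. The exponential factor becomes $\exp(-z\sum r_i(1-u_i/M))$, and $(u,M)^\rho\to u\oplus r$. The limit is the left-hand side.

Now exchange the two arguments of $\F_{N+1}$ and do the same. The exponential factor becomes $\exp(-\sum r_i(z-x_i))$, and $(x,z)^\rho\to x$. The limit is the right-hand side.

In both cases, \eqref{hull} bounds the integrand by $Ce^{-cp_1(r)}\rho_{N+1}^{\theta-1}\Gam(dr)$. The region $\rho_{N+1}<1/2$ is exponentially small in $M$, and dominated convergence applies elsewhere.
\end{proof}

\subsection{A kernel identity}

Write $z=(y,w)$. Let $q_a=1$ if $z_a$ is one of the $y_j$, and $q_a=-\theta$ otherwise. Then $\Pi(y,w;x)=\prod_{a,k}(z_a-x_k)^{q_a}$ and
\begin{equation}\label{Lq}
L=-\sum_a\frac{\theta}{q_a}\partial_a^2-2\sum_{a<b}\frac{q_b\partial_a-q_a\partial_b}{z_a-z_b}.
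\end{equation}
The following known identity \cite{HL} contains the two computations of \cite[Section~4.1]{De}:
\begin{equation}\label{kernel}
\Delta^\theta_x\,\Pi(y,w;x)=L\,\Pi(y,w;x).
\end{equation}
To check it, put $G_a=\sum_k(z_a-x_k)^{-1}$ and $H_a=\sum_k(z_a-x_k)^{-2}$. Partial fractions give
\[
\frac{\Delta_x^\theta\Pi}{\Pi}=\sum_a\big(q_a(q_a-1+\theta)H_a-\theta q_aG_a^2\big)-2\sum_{a<b}q_aq_b\frac{G_a-G_b}{z_a-z_b}.
\]
This equals $L\Pi/\Pi$ because $q_a(q_a-1+\theta)=\theta$. The computation is valid for every $\theta\neq0$.

\section{Ensembles of indefinite signature}

This section constructs the kernel $\F_{\mu,\nu}$ and shows that \eqref{hyp} solves the heat equation on $\T_{\mu,\nu}$.

\subsection{The kernel}

Put $\F_{\mu,0}=\F_\mu$. For $\nu\geq1$ and $t,w=(u,v)$ in $\T_{\mu,\nu}$, let
\[
w'=(u',v')=(u\oplus\ii r,\,v^\rho)\in\T_{\mu,\nu-1},
\]
where $r\in\R_+^\mu$ and $\rho$ has $\nu$ entries. Define recursively
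\begin{multline}\label{defF}
\F_{\mu,\nu}(t;w)=\iint e^{t_m(p_1(w)-p_1(w'))}\,\frac{R(u,v')^{\theta-1}R(u',v)^{\theta-1}R(u',v')}{R(u,v)^{2\theta-1}}\\ \times\F_{\mu,\nu-1}(t';w')\,\Gam(dr)\,\Dir(d\rho).
\end{multline}
For $\mu=0$ this is \eqref{GK}. For $\mu=\nu=1$ it is an integral representation of a $K$-Bessel function.

The definition is simpler on imaginary points $w=\ii\xi$, where $\xi\in\R_+^\mu\times\R_-^\nu$ has distinct entries. Apply \eqref{DA} to $r$ and to $\rho$. The factors $R$ supply exactly the missing cross terms, so that
\begin{multline}\label{imag}
\F_{\mu,\nu}(t;\ii\xi)=\frac{\Gamma(\nu\theta)}{\Gamma(\theta)^m}\int e^{\ii t_m(p_1(\xi)-p_1(\xi'))}\Lambda(\xi,\xi')\\ \times\F_{\mu,\nu-1}(t';\ii\xi')\,V(\xi')^\beta d\xi'.
\end{multline}
Here $\xi'$ has one point in each gap of $\xi$ that does not contain $0$ and, if $\mu\geq1$, one point above $\max\xi$.

\begin{lemma}\label{props}
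The function $\F_{\mu,\nu}$ is holomorphic on $\T_{\mu,\nu}\times\T_{\mu,\nu}$, and symmetric in $u$ and in $v$. It satisfies the scaling relation in \eqref{cov} for $c>0$, and the two translation relations for real $c$. With $\iota(w)=\min_l|\im w_l|$, one has, locally uniformly in $t$,
\begin{equation}\label{bound}
|\F_{\mu,\nu}(t;w)|\leq C\big(1+\|w\|+\iota(w)^{-1}\big)^C\,e^{C\|\re u\|+C\|v\|-c\,p_1(\im u)} .
\end{equation}
Moreover,
\begin{equation}\label{eigen}
\Delta_w^\theta\F_{\mu,\nu}(t;w)=p_2(t)\,\F_{\mu,\nu}(t;w).
\end{equation}
\end{lemma}

\begin{proof}
For $\nu=0$, the bound follows from \eqref{hull}, since $\im t_l>0$ and $\im\omega_l>0$. In \eqref{defF}, Section 2.2 gives
\[
\|\re u'\|\leq\|\re u\|,\qquad\|v'\|\leq\|v\|,\qquad\iota(w')\geq\iota(w),
\]
and $p_1(\im u')=p_1(\im u)+p_1(r)$. Also $p_1(w)-p_1(w')=\sum\rho_jv_j-\ii p_1(r)$, and $|e^{-\ii t_mp_1(r)}|\leq1$. The factors $R$ are bounded by a power of $2+\|w\|+p_1(r)+\iota(w)^{-1}$. By induction, the integrand decays exponentially in $r$, and \eqref{bound} holds.

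The integrand is holomorphic and symmetric in $u'$ and in $v'$, whose elementary symmetric functions are polynomials in $w$. This gives holomorphy. Symmetry and the translation relations pass directly through the recursion. For the scaling relation, substitute $r\to cr$ and note that the ratio of factors $R$ is homogeneous of degree $-\mu\theta$.

The same estimates hold locally uniformly for complex $\theta$ with $\re\theta>0$, when $\F_\mu$ is defined by \eqref{GK}. Hence $\F_{\mu,\nu}$ is holomorphic in $\theta$ as well. It therefore suffices to prove \eqref{eigen} for real $\theta>3$ and $w=\ii\xi$ as in \eqref{imag}.

The operator $V^\theta\Delta^\theta V^{-\theta}=\sum_i\partial_i^2-2\theta(\theta-1)\sum_{i<j}(x_i-x_j)^{-2}$ is invariant under $\theta\to1-\theta$. Thus $\Delta^\theta V^{1-\beta}=V^{1-\beta}\Delta^{1-\theta}$. Identity \eqref{kernel}, with $n=0$ and $1-\theta$ in place of $\theta$, now gives $\Delta_\xi^\theta\Lambda=\Delta_{\xi'}^\theta\Lambda$. Since $\Lambda$ is invariant under simultaneous translations, $\tilde\Lambda=e^{\ii t_m(p_1(\xi)-p_1(\xi'))}\Lambda$ satisfies
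\[
\Delta_\xi^\theta\tilde\Lambda=(\Delta^\theta_{\xi'}-t_m^2)\tilde\Lambda .
\]
For $\theta>3$, the function $\tilde\Lambda V(\xi')^\beta$ vanishes to order greater than two on the boundary of the domain in \eqref{imag}. At infinity, \eqref{bound} and Cauchy's estimates give exponential decay. One may therefore apply $\Delta^\theta_\xi$ under the integral and integrate by parts, $\Delta^\theta_{\xi'}$ being symmetric for the weight $V(\xi')^\beta$. By induction, the integral is multiplied by $-p_2(t')-t_m^2$. Since $\Delta^\theta_w=-\Delta^\theta_\xi$, this is \eqref{eigen}.
\end{proof}

\subsection{The heat equation}

Call a function \emph{tempered} if it is holomorphic on $\T_{\mu,\nu}$, symmetric in $u$ and in $v$, and of polynomial growth on each set $\{\iota(w)\geq\epsilon\}$. For two variables in the same half-plane, $(\partial_i-\partial_j)g/(w_i-w_j)$ is an average of second derivatives of $g$ along a segment. By Cauchy's estimates, $\Delta_w^\theta$ thus preserves tempered functions.

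\begin{lemma}\label{heat}
Let $g$ be tempered, and let $\langle g\rangle_\tau$ denote the average \eqref{hyp}.
\begin{enumerate}
\item[(i)] $\partial_\tau\langle g\rangle_\tau=\frac12\langle\Delta_w^\theta g\rangle_\tau$.
\item[(ii)] If $t\in\mathcal L_\eta$, then $\langle g\rangle_\tau\to g(t)$ as $\tau\to0$. Moreover, for each $k$,
\[
|\langle g\rangle_\tau|\leq C_k\sup_{w\in\mathcal L_\eta}(1+\|w\|)^{-k}|g(w)|
\]
uniformly for bounded $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $E=\sum w_l\partial_{w_l}$ and $\F=\F_{\mu,\nu}(t/\tau;w)$. Scaling gives $\tau\partial_\tau\F=-E\F$, and \eqref{eigen} gives
\[
\Delta_w^\theta\big(e^{-p_2(w)/2\tau}\F\big)=e^{-p_2(w)/2\tau}\Big(\frac{p_2(t)+p_2(w)}{\tau^2}-\frac{2E+2d_m}{\tau}\Big)\F .
\]
Hence $\tau^{-d_m}e^{-(p_2(w)+p_2(t))/2\tau}\F$ is annihilated by $\partial_\tau-\frac12\Delta_w^\theta$. On $\mathcal L_\eta$, one has $\Delta_w^\theta=\varpi^{-1}\sum\partial_l\varpi\partial_l$ with $\varpi=V(u)^\beta V(v)^\beta R(u,v)^\beta$. Integrate by parts twice. There are no boundary terms, because $\varpi$ vanishes where two points coincide and \eqref{bound} gives Gaussian decay at infinity.

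(ii) Unfold the recursion, rescaling each $r$ by $\tau$:
\[
(u^{(\nu)},v^{(\nu)})=(u,v),\qquad u^{(l-1)}=u^{(l)}\oplus\ii\tau r^{(l)},\qquad v^{(l-1)}=(v^{(l)})^{\rho^{(l)}} .
\]
Put $\omega_l=p_1(v^{(l)})-p_1(v^{(l-1)})$. The factors $R$ partly telescope, and $d_m=d_\mu+d_\nu+\theta\mu\nu$. One obtains
\begin{equation}\label{unfold}
\langle g\rangle_\tau=\int X\,R(u,v)^\theta g(w)\,d\mathsf m_\tau,
\end{equation}
where
\[
X=\prod_{l=1}^\nu\frac{R(u^{(l)},v^{(l-1)})^{\theta-1}R(u^{(l-1)},v^{(l)})^{\theta-1}}{R(u^{(l)},v^{(l)})^{\theta-1}R(u^{(l-1)},v^{(l-1)})^{\theta-1}}
\]
and $\mathsf m_\tau$ is the complex measure
\begin{multline*}
d\mathsf m_\tau=\frac{e^{-(p_2(w)+p_2(t))/2\tau}}{c_\mu c_\nu\tau^{d_\mu+d_\nu}}\,\F_\mu(t^+/\tau;u^{(0)})\,V(u)^\beta V(v)^\beta\,dw\\ \times\prod_{l=1}^\nu e^{t_l^-(\omega_l/\tau-\ii p_1(r^{(l)}))}\,\Gam(dr^{(l)})\,\Dir(d\rho^{(l)}).
\end{multline*}

The first step is to dominate $\mathsf m_\tau$. Since $\im t^+_i=\im u_i=\eta$, Eqs.~\eqref{cov}, \eqref{range} and \eqref{convex} give
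\[
|\F_\mu(t^+/\tau;u^{(0)})|\leq e^{-\mu\eta^2/\tau-\eta\sum_lp_1(r^{(l)})}\,\F_\mu(\re t^+/\tau;\re u).
\]
Since $\im t_l^-=\im\omega_l=-\eta$,
\[
\big|e^{t_l^-(\omega_l/\tau-\ii p_1(r^{(l)}))}\big|=e^{-\eta^2/\tau-\eta p_1(r^{(l)})}\,e^{\re t_l^-\re\omega_l/\tau}.
\]
The modulus of the Gaussian factor is $e^{m\eta^2/\tau}$ times its value at $(\re t,\re w)$. The terms in $\eta^2/\tau$ cancel, and
\begin{equation}\label{dom}
|d\mathsf m_\tau|\leq dP_\tau\,\prod_le^{-2\eta p_1(r^{(l)})}\,\Gam(dr^{(l)}).
\end{equation}
By \eqref{GK}, $P_\tau$ is a probability measure on the variables $w,\rho^{(l)}$. Under it, $\re u$ and $\re v$ have the laws $\GbE_\mu(\re t^+)$ and $\GbE_\nu(\re t^-)$. For bounded $\tau$, the factor $XR(u,v)^\theta$ is polynomially bounded in $w$ and the $r^{(l)}$. The inequality in (ii) follows.

The second step is to compute the total mass of $\mathsf m_\tau$. Lemma~\ref{pieri}, with $x=\ii t^+$ and $z=\ii t_l^-$, evaluates the integrals over $r^{(1)},\ldots,r^{(\nu)}$ in turn. The result is $R(t^+,t^-)^{-\theta}\F_\mu(t^+/\tau;u)$. The integrals over the $\rho^{(l)}$ give $\F_\nu(t^-/\tau;v)$. By \eqref{cov}, what remains is a product of two probability densities \eqref{gbe}, translated by $\pm\ii\eta$. Hence
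\begin{equation}\label{mass}
\int d\mathsf m_\tau=R(t^+,t^-)^{-\theta}.
\end{equation}

Finally, fix the $r^{(l)}$ and let $\tau\to0$. In $P_\tau$-probability and up to permutations, $v\to t^-$ and $u^{(l)}\to t^+$ for every $l$. The function $X$ is continuous, and it equals $1$ when all the $u^{(l)}$ coincide. So the integrand of \eqref{unfold} tends to $R(t^+,t^-)^\theta g(t)$ in probability. It is uniformly integrable with respect to the right-hand side of \eqref{dom}, since $P_\tau$ has bounded moments. Together with \eqref{mass}, this proves $\langle g\rangle_\tau\to g(t)$.
\end{proof}

\section{Source -- external field dualities for ratios}

\subsection{The coupling operator}

Formally, $\sum_{k\geq0}(\tau/2)^kA_k/k!=e^{-\tau L_0/2}e^{\tau L/2}$. The point is that this series terminates. The phenomenon is the ad-nilpotency that underlies the shift operators of Berest and Chalykh \cite{BC}, and the direct proof below uses their ideas.

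\begin{lemma}\label{nil}
$A_k=0$ for all $k>nm$.
\end{lemma}

\begin{proof}
The operator $A_k$ has rational coefficients and is homogeneous of degree $-2k$. Its order is at most $k$, because $A_{k+1}=[A_k,L_0]+A_k(L-L_0)$. Suppose that $A_k\neq0$, and let $\sigma(z,\lambda)$ be its principal symbol. Then $\sigma$ is homogeneous in $z$ of degree at most $-k$. It suffices to show that $\delta\sigma$ is a polynomial, where $\delta=\prod_{j,l}(y_j-w_l)$, since this forces $k\leq nm$.

First, $\sigma$ has no poles away from $\delta=0$. Let $D_a$ be the Dunkl operators of $S_n\times S_m$ with multiplicities $1/\theta$ and $\theta$. On invariant functions, $\partial_a$ acts as $D_a$, and $L_0$ acts as a combination of the $D_a^2$ \cite{Ro}. Moving $D_a$ past an element of $\C[z,\delta^{-1}]$ produces only elements of this ring times permutations. So $A_k$ acts on invariant functions as $\sum_\alpha g_\alpha D^\alpha$, with $g_\alpha\in\C[z,\delta^{-1}]$. On such functions, $D^\alpha$ is $\partial^\alpha$ plus terms of lower order. The coefficients of $\sigma$ are therefore among the $g_\alpha$.

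Second, the poles of $\sigma$ are simple. Fix $j,l$, and put $\ell=y_j-w_l$ and $\nabla=\theta\partial_{y_j}+\partial_{w_l}$. Let $\mathcal O$ be the ring of holomorphic germs at a generic point of $\ell=0$, and consider the subalgebra $\mathcal Q=\{g\in\mathcal O:\nabla g\in\ell\mathcal O\}$. By \eqref{Lq}, $L$ is a sum of terms of four kinds, each of which preserves $\mathcal Q$.
\begin{itemize}
\item The operator $L_1=-\theta\partial_{y_j}^2+\partial_{w_l}^2+2\ell^{-1}\nabla$. If $\nabla g=\ell g_1$, then $\nabla L_1g=\ell(-\theta\partial_{y_j}^2+\partial_{w_l}^2)g_1$.
\item Operators that involve neither $y_j$ nor $w_l$.
\item Operators $\big((y_j-z_b)^{-1}-\theta(w_l-z_b)^{-1}\big)\partial_b$, whose coefficients lie in $\mathcal Q$.
\item Vector fields $\phi(y_j)\partial_{y_j}+\phi(w_l)\partial_{w_l}$. These are tangent to $\ell=0$, where their commutator with $\nabla$ is a multiple of $\nabla$.
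\end{itemize}
Also $L_0\mathcal O\subset\mathcal O$. Hence $A_k=\sum_i\binom ki(-L_0)^iL^{k-i}$ maps $\mathcal Q$ into $\mathcal O$.

Now let $\lambda_*=\nabla(\lambda\cdot z)$ and $g=(\ell\lambda_*+1-\theta)e^{\lambda\cdot z}$. Since $\nabla\ell=\theta-1$, one has $\nabla g=\ell\lambda_*^2e^{\lambda\cdot z}$, so $g\in\mathcal Q$. Thus $e^{-\lambda\cdot z}A_kg$ is a polynomial in $\lambda$ with coefficients in $\mathcal O$. Its part of highest degree is $\ell\lambda_*\sigma$. Therefore $\ell\sigma$ is regular.
\end{proof}

\subsection{Proof of Proposition \ref{main}}

The operator $\Delta_f^\theta$ commutes with $A_k$. By \eqref{kernel} and induction,
\begin{equation}\label{AkPi}
A_k\Pi(y,w;f)=(\Delta_f^\theta-L_0)^k\,\Pi(y,w;f).
\end{equation}
Consequently $F_\tau=\D\Pi$ is a symmetric polynomial in $y$ and is tempered in $w$. It is also symmetric and holomorphic in $f$ for $\|\im f\|<\iota(w)$. By Cauchy's estimates, it grows polynomially in all variables when $w\in\mathcal L_\eta$ and $\|\im f\|\leq\eta/2$. Lemma~\ref{nil} and \eqref{AkPi} give
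\begin{equation}\label{Ftau}
\partial_\tau F_\tau=\tfrac12(\Delta_f^\theta-L_0)F_\tau,\qquad F_0=\Pi .
\end{equation}

Assume first that $t\in\mathcal L_\eta$, and let $J_\tau(f)$ be the right-hand side of \eqref{eqmain}. By \eqref{heatpoly}, the inner average is $\exp(-\frac{\tau\theta}2\Delta_y^{1/\theta})F_\tau$ evaluated at $y=s$. Differentiate $J_\tau$ in $\tau$. The inner average contributes $-\frac\theta2\Delta_y^{1/\theta}$, and the outer one contributes $\frac12\Delta_w^\theta$ by Lemma~\ref{heat}(i). Their sum cancels the term $-\frac12L_0$ in \eqref{Ftau}, so that
\[
\partial_\tau J_\tau=\tfrac12\Delta_f^\theta J_\tau .
\]
By Lemma~\ref{heat}(ii), $J_\tau(f)\to\Pi(s,t;f)$ as $\tau\to0$. By the same lemma, $J_\tau$ and its derivatives in $f$ grow polynomially, uniformly for bounded $\tau$.

For $0<\tau_1<\tau$, take the average \eqref{gbe} of $J_{\tau_1}$ with variance $\tau-\tau_1$. An integration by parts shows that it does not depend on $\tau_1$. It tends to $J_\tau(f)$ as $\tau_1\to\tau$, and to the left-hand side of \eqref{eqmain} as $\tau_1\to0$. This proves \eqref{eqmain} for $t\in\mathcal L_\eta$.

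Both sides of \eqref{eqmain} are holomorphic in $t\in\T_{\mu,\nu}$, by \eqref{bound}. They agree on a translate of $\R^m$, so they agree everywhere.\qed

\subsection{Proof of Proposition \ref{zero}}

Let $\epsilon_l$ be the sign of $\im t_l$. The first step is to show that, for real $x$,
\begin{multline}\label{fourier}
\prod_{l,k}\big(-\ii\epsilon_l(t_l-x_k)\big)^{-\theta}=K\int_{\R_+^\mu\times\R_-^\nu}\F_{\mu,\nu}(t;\ii\xi)\,\F_N(-\ii x;\xi,0^{N-m})\\ \times\prod_l|\xi_l|^{\theta(N-m+1)-1}\,V(\xi)^\beta\,d\xi .
\end{multline}
Proceed by induction on $m$, the case $m=0$ being trivial. Let $\xi'$ be the integration variable at stage $m-1$, and put $\hat\xi=(\xi',0^{N-m+1})$. Lemma~\ref{pieri} gives
\[
\prod_k\big(-\ii\epsilon_m(t_m-x_k)\big)^{-\theta}\F_N(-\ii x;\hat\xi)=\int e^{\ii\epsilon_mt_mp_1(r)}\F_N(-\ii x;\hat\xi\oplus\epsilon_mr)\,\Gam(dr).
\]
The iterated integrals so obtained converge absolutely and uniformly in $x$, since $|\F_N(-\ii x;\cdot)|\leq1$ on $\R^N$.

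The entries of $r$ attached to the zeros of $\hat\xi$ enter only through their sum $r_0$. This sum has density $r_0^{\gamma-1}/\Gamma(\gamma)$, where $\gamma=\theta(N-m+1)$. One has $\hat\xi\oplus\epsilon_mr=(\xi,0^{N-m})$, where $\xi$ interlaces with $(\xi',0)$ and $r_0=\prod|\xi_l|/\prod|\xi_l'|$. By \eqref{DA} applied to $(\xi',0)$, the measure $\Gam(dr)$ becomes
\[
\frac{1}{\Gamma(\gamma)\Gamma(\theta)^{m-1}}\,\frac{\prod_l|\xi_l|^{\gamma-1}}{\prod_l|\xi'_l|^{\gamma+\theta-1}}\,\Lambda(\xi,\xi')\,V(\xi)^\beta\,d\xi .
\]
The powers of $|\xi_l'|$ cancel those from stage $m-1$. For fixed $\xi$, the integral over $\xi'$ is \eqref{GK} if $\nu=0$, and \eqref{imag} if $\nu\geq1$. When the variables are ordered, the constant is therefore multiplied by $\Gamma(\theta)/(\Gamma(\gamma)\Gamma(j\theta))$, where $j=\mu$ in the first case and $j=\nu$ in the second. The product of these factors, divided by $\mu!\,\nu!$, is $K$. This proves \eqref{fourier}.

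Multiply \eqref{fourier} by $g(x)=\prod_{j,k}(s_j-x_k)$ and average over $\GbE_N(0)$. By the definition \eqref{gbe},
\[
\big\langle\F_N(-\ii x;\xi,0)\,g(x)\big\rangle_{x\in\GbE_N(0)}=e^{-\tau p_2(\xi)/2}\,\big\langle g(x)\big\rangle_{x\in\GbE_N(-\ii\tau\xi,0)} .
\]
For $m=0$, both sides of \eqref{eqmain} are polynomials in $f$, so complex $f$ is allowed. The last average is thus $Q(s;\xi)$. The phase in \eqref{eqzero} comes from $(t_l-x_k)^{-\theta}=e^{-\ii\pi\theta\epsilon_l/2}(-\ii\epsilon_l(t_l-x_k))^{-\theta}$.\qed

\section{Further applications}

\subsection{Correlations for rational $\beta$}

Suppose that $\theta=a/b$, with $a,b$ positive integers. Let $z_1,\ldots,z_k$ be non-real, and list those in $\C_+$ first. Write $z^{[b]}$ for the list in which each $z_i$ is repeated $b$ times. Then
\[
\Pi(\zeta^{[a]},z^{[b]};x)=\prod_{i=1}^k\prod_{j=1}^N\Big(\frac{\zeta_i-x_j}{z_i-x_j}\Big)^a .
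\]
Differentiating once in each $\zeta_i$ gives the following.

\begin{proposition}\label{corr}
Let $\beta=2a/b$ and $f\in\R^N$. Let $J(s,t)$ be the right-hand side of \eqref{eqmain} with $n=ka$ and $m=kb$. Then
\begin{equation}\label{res}
\Big\langle\prod_{i=1}^k\sum_{j=1}^N\frac1{z_i-x_j}\Big\rangle_{x\in\GbE_N(f)}=a^{-k}\,\partial_{\zeta_1}\cdots\partial_{\zeta_k}J(\zeta^{[a]},z^{[b]})\Big|_{\zeta=z}.
\end{equation}
\end{proposition}

The correlation measures are the jumps of these functions across the real axis. Indeed, if $\mathcal G_k(z)$ denotes \eqref{res} and $\phi_i\in C_c^\infty(\R)$, then Stieltjes inversion gives
\begin{equation}\label{jump}
\Big\langle\prod_{i=1}^k\sum_j\phi_i(x_j)\Big\rangle=\lim_{\varepsilon\to0^+}\sum_{\sigma\in\{\pm1\}^k}\int_{\R^k}\mathcal G_k(E+\ii\varepsilon\sigma)\prod_{i=1}^k\frac{-\sigma_i\,\phi_i(E_i)\,dE_i}{2\pi\ii}.
\end{equation}
Every choice of half-planes occurs in this sum.

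\subsection{Ratios at the edge of the spectrum}

Take $f=0$ and $\tau=1/(N\theta)$, so that the right edge is at $2$. Three oriented broken lines are needed:
\begin{align*}
\mathcal C_0&:\ \infty e^{-\ii\pi/3}\to0\to\infty e^{\ii\pi/3},\\
\mathcal C_+&:\ \ii+\infty\to\ii\to\ii+\infty e^{2\ii\pi/3},\\
\mathcal C_-&:\ -\ii+\infty e^{-2\ii\pi/3}\to-\ii\to-\ii+\infty .
\end{align*}
The imaginary part is nondecreasing along each of them. Points of $\mathcal C_-$ are regarded as preceding points of $\mathcal C_+$. Let $W(Z)^c$ be the product of $((Z_j-Z_i)/\ii)^c$ over all pairs in which $Z_i$ precedes $Z_j$. For $S\in\C^n$ and $T\in\T_{\mu,\nu}$, define
\begin{multline}\label{Ai}
\Ai^{(\beta)}(S,T)=\frac{\theta^{d_m}e^{-\ii\pi(\mu-\nu)(\theta(m-1)+1)/2}}{c'_nc_\mu c_\nu}\int_{\mathcal C_0^n}\frac{dU}{\ii^n}\int_{\mathcal C_+^\mu\times\mathcal C_-^\nu}\frac{dZ}{\ii^m}\,e^{\frac13p_3(U)-\frac\theta3p_3(Z)}\\ \times\F'_n(-S;U)\,\F_{\mu,\nu}(\theta T;Z)\prod_{j,l}(U_j+Z_l)\,W(U)^{\beta'}W(Z)^\beta .
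\end{multline}
The integral converges absolutely, by \eqref{bound}. For $m=0$ it is, up to normalisation, a contour form of the multivariate Airy function of \cite{De,DL2}.

\begin{proposition}\label{edge}
Let $\beta>0$ and $\kappa=n-\theta m$. As $N\to\infty$,
\begin{equation}\label{eqedge}
\frac{\big\langle\Pi(2+N^{-2/3}S,\,2+N^{-2/3}T;x)\big\rangle_{x\in\GbE_N(0)}}{e^{N\kappa/2}\,N^{\kappa(\kappa+\theta-1)/(6\theta)}\,e^{N^{1/3}(p_1(S)-\theta p_1(T))}}\longrightarrow\Ai^{(\beta)}(S,T),
\end{equation}
locally uniformly in $S\in\C^n$ and $T\in\T_{\mu,\nu}$.
\end{proposition}

The proof is a steepest descent analysis of \eqref{eqzero}, given in the Appendix. As a check, take $\beta=2$ and $n=m=\mu=1$. Then \eqref{Ai} equals $\Ai(S)B'(T)-\Ai'(S)B(T)$, where $B$ is $\pi\operatorname{Bi}$ plus a multiple of $\Ai$. At $S=T$ this is a Wronskian equal to $1$, as it must be.

The points $\lambda_j=N^{2/3}(x_j-2)$ converge in law to the Airy$_\beta$ point process \cite{RRV}. Its correlations can now be written down.

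\begin{proposition}\label{airy}
Let $\beta=2a/b$. For every $k\geq1$, formula \eqref{jump} holds for the points of the Airy$_\beta$ process, with
\[
\mathcal G_k(z)=a^{-k}\,\partial_{\zeta_1}\cdots\partial_{\zeta_k}\Ai^{(\beta)}(\zeta^{[a]},z^{[b]})\Big|_{\zeta=z}.
\]
\end{proposition}

\begin{proof}
Here $\kappa=0$. Put $G_N(z)=\sum_j(z-\lambda_j)^{-1}-N^{1/3}$. Differentiating \eqref{eqedge} shows that $\langle\prod_iG_N(z_i)\rangle\to\mathcal G_k(z)$ locally uniformly, for every $k$. In particular, all moments of
\[
\sum_j\frac1{1+\lambda_j^2}=\frac{G_N(-\ii)-G_N(\ii)}{2\ii}
\]
are bounded in $N$. Hence the products $\prod_i\sum_j\phi_i(\lambda_j)$ are uniformly integrable, and their averages converge to those of the Airy$_\beta$ process.

For fixed $N$ and $\varepsilon$, form the sum in \eqref{jump} with $\langle\prod_iG_N(z_i)\rangle$. It equals $\langle\prod_i\sum_j\phi_i^\varepsilon(\lambda_j)\rangle$, where $\phi_i^\varepsilon$ is the convolution of $\phi_i$ with the Poisson kernel. Now $\sup_\lambda(1+\lambda^2)|\phi_i^\varepsilon(\lambda)-\phi_i(\lambda)|\to0$ as $\varepsilon\to0$. By the moment bound, the limit $\varepsilon\to0$ is uniform in $N$, so the two limits may be exchanged.
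\end{proof}

\section{Conclusion}

Proposition~\ref{main} gives the Gaussian duality for the ratios \eqref{Pi} with no restriction on $\beta$, on the numbers $N,n,m$, on the real external field, or on the half-planes containing the $t_l$. Proposition~\ref{edge} gives their edge limit without external field, again for all $\beta$.

Three questions are not settled here. The passage from ratios to correlations balances the exponents $1$ and $-\beta/2$, so Propositions~\ref{corr} and~\ref{airy} are limited to rational $\beta$. The bulk limit of \eqref{eqzero} has not been taken. Finally, the chiral ensembles call for an analogue of $\F_{\mu,\nu}$ attached to ${}_0\F_1$, which remains to be constructed.

\appendix

\section{Proof of Proposition \ref{edge}}

Put $M=N\theta$, $s=2+N^{-2/3}S$ and
\[
h(z)=\tfrac12z^2+2z+\tfrac32+\log(-z),\qquad h'(z)=(z+1)^2/z,\qquad h(-1)=0.
\]
In \eqref{eqzero}, set $\ii\xi=Mz$ and integrate over $Y=\ii\sqrt\theta\,y$. By \eqref{cov} and Lemma~\ref{props}, the numerator of \eqref{eqedge} equals
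\begin{multline}\label{exact}
B_N\int\prod_j\frac{e^{Nh(-Y_j)}}{Y_j^m}\prod_l\frac{e^{Mh(z_l)}}{(-\ii\epsilon_lz_l)^{\theta(m-1)+1}}\,\F_n'(-N^{1/3}S;Y)\,\F_{\mu,\nu}(\theta N^{1/3}T;z)\\ \times\prod_{j,l}(Y_j+z_l)\,W(Y)^{\beta'}W(z)^\beta\,\frac{dY\,dz}{\ii^{n+m}},
\end{multline}
where
\[
B_N=\frac{(2\pi)^{m/2}M^{mM}N^{d_n'}\,e^{Np_2(s)/2-3(nN+mM)/2}}{c_n'c_\mu c_\nu\prod_{l=0}^{m-1}\Gamma(M-l\theta)}.
\]
The $Y_j$ run upwards along $\ii\R$, and the $z_l$ run upwards along $\ii\R_+$ or $\ii\R_-$. The phase in \eqref{eqzero} has been absorbed into the factors $(-z_l)^M$.

\emph{Contours.} Move the $Y_j$ to $1+\mathcal C_0$. Move the $z_l\in\C_+$ to the broken line
\[
0\ \to\ \ii N^{-1/3}\ \to\ -1+\ii N^{-1/3}\ \to\ -1+\ii N^{-1/3}+\infty e^{2\ii\pi/3},
\]
and the other $z_l$ to its mirror image. To justify this, order the variables along each contour. Deform through paths on which the imaginary part is nondecreasing, keeping the short vertical segments fixed. The integrand is holomorphic on ordered configurations. It vanishes where two points coincide and, for large $N$, where some $z_l=0$, by \eqref{bound}. It has Gaussian decay in the sectors swept at infinity. Stokes' theorem therefore applies.

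\emph{Bounds.} Write $Y=1+N^{-1/3}U$ and $z=-1+N^{-1/3}Z$. For $0\leq\varrho<1$, one has $h(-1+\varrho)\leq-\varrho^3/3$. For all $\varrho\geq0$,
\[
\frac{d}{d\varrho}\re h(-1+\varrho e^{\pm2\ii\pi/3})=-\varrho^2\,\frac{1+\varrho/2}{1+\varrho+\varrho^2}.
\]
So $\re h\leq-c\varrho^3/(1+\varrho)$ in these three directions. Where $|z|\geq1/10$, a shift by $\pm\ii N^{-1/3}$ changes $h$ by at most $CN^{-1/3}(\varrho+N^{-1/3})^2/(1+\varrho)$. It follows that, on the new contours and uniformly for large $N$,
\[
N\re h(-Y_j)\leq C-c|U_j|^2,\qquad N\re h(z_l)\leq C-c|Z_l|^2\quad\text{if }|z_l|\geq\tfrac1{10}.
\]
If $|z_l|\leq1/10$, then $\re z_l\leq0$ gives $\re h(z_l)\leq\frac14\log|z_l|$.

The two kernels in \eqref{exact} are
\[
e^{-N^{1/3}p_1(S)}\F_n'(-S;U)\qquad\text{and}\qquad e^{-\theta N^{1/3}p_1(T)}\F_{\mu,\nu}(\theta T;Z).
\]
By \eqref{hull} and \eqref{bound}, $\F_n'(-S;U)\F_{\mu,\nu}(\theta T;Z)$ is $O(e^{C\|U\|+C\|Z\|})$, apart from a fixed negative power of $|z_l|$ on the short vertical segments. In the variables $U,Z$, the region where some $|z_l|\leq1/10$ thus contributes $O(10^{-M/4}e^{CN^{1/3}})$. Elsewhere, dominated convergence applies, locally uniformly in $S$ and $T$.

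\emph{Limit.} Pointwise, $Nh(-Y_j)\to U_j^3/3$, $Mh(z_l)\to-\theta Z_l^3/3$, $Y_j\to1$ and $-\ii\epsilon_lz_l\to e^{\ii\pi\epsilon_l/2}$. These limits give the integrand and the phase of \eqref{Ai}. The change of variables produces the factor $N^{-(2d_n'+2d_m+nm)/3}$. By Stirling's formula,
\[
B_N\sim\frac{\theta^{d_m}N^{d_n'+d_m}}{c_n'c_\mu c_\nu}\,e^{N\kappa/2+2N^{1/3}p_1(S)}.
\]
The total power of $N$ is $(d_n'+d_m-nm)/3=\kappa(\kappa+\theta-1)/(6\theta)$, and \eqref{eqedge} follows.\qed

\begin{thebibliography}{99}

\bibitem{ASW} G. Akemann, E. Strahov and T. R. W\"urfel, \emph{Averages of products and ratios of characteristic polynomials in polynomial ensembles}, arXiv:2003.08128.

\bibitem{AN} T. Assiotis and J. Najnudel, \emph{Moments of C$\beta$E field partition function, Sine$_\beta$ correlations and stochastic zeta}, arXiv:2602.08739.

\bibitem{BF} T. H. Baker and P. J. Forrester, \emph{The Calogero--Sutherland model and generalized classical polynomials}, Comm. Math. Phys. 188 (1997), 175--216.

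\bibitem{BC} Yu. Berest and O. Chalykh, \emph{Deformed Calogero--Moser operators and ideals of rational Cherednik algebras}, arXiv:2002.08691.

\bibitem{BS} A. Borodin and E. Strahov, \emph{Averages of characteristic polynomials in random matrix theory}, Comm. Pure Appl. Math. 59 (2006), 161--253.

\bibitem{BH} P. Bourgade and J. Huang, \emph{Loop equations characterize random matrix statistics}, arXiv:2607.07617.

\bibitem{Cu} C. Cuenca, \emph{Universal behavior of the corners of orbital beta processes}, arXiv:1807.06134.

\bibitem{De} P. Desrosiers, \emph{Duality in random matrix ensembles for all $\beta$}, Nucl. Phys. B 817 (2009), 224--251; arXiv:0801.3438.

\bibitem{DE} P. Desrosiers and B. Eynard, \emph{Supermatrix models, loop equations, and duality}, J. Math. Phys. 51 (2010), 123304.

\bibitem{DL1} P. Desrosiers and D.-Z. Liu, \emph{Selberg integrals, super hypergeometric functions and applications to $\beta$-ensembles of random matrices}, arXiv:1109.4659.

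\bibitem{DL2} P. Desrosiers and D.-Z. Liu, \emph{Asymptotics for products of characteristic polynomials in classical $\beta$-ensembles}, arXiv:1112.1119.

\bibitem{Fo13} P. J. Forrester, \emph{The averaged characteristic polynomial for the Gaussian and chiral Gaussian ensembles with a source}, arXiv:1203.5838.

\bibitem{Fo25} P. J. Forrester, \emph{Dualities in random matrix theory}, arXiv:2501.07144.

\bibitem{FR} P. J. Forrester and E. M. Rains, \emph{Interpretations of some parameter dependent generalizations of classical matrix ensembles}, arXiv:math-ph/0211042.

\bibitem{Fy} Y. V. Fyodorov, \emph{Negative moments of characteristic polynomials of random matrices: Ingham--Siegel integral as an alternative to Hubbard--Stratonovich transformation}, arXiv:math-ph/0106006.

\bibitem{FS} Y. V. Fyodorov and E. Strahov, \emph{Characteristic polynomials of random Hermitian matrices and Duistermaat--Heckman localisation on non-compact K\"ahler manifolds}, Nucl. Phys. B 630 (2002), 453--491.

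\bibitem{GXZ} V. Gorin, J. Xu and L. Zhang, \emph{Airy$_\beta$ line ensemble and its Laplace transform}, arXiv:2411.10829.

\bibitem{GK} T. Guhr and H. Kohler, \emph{Recursive construction for a class of radial functions I: ordinary space}, arXiv:math-ph/0011007.

\bibitem{HL} M. Halln\"as and E. Langmann, \emph{A unified construction of generalized classical polynomials associated with operators of Calogero--Sutherland type}, Constr. Approx. 31 (2010), 309--342.

\bibitem{Ok} A. Okounkov, \emph{On $n$-point correlations in the log-gas at rational temperature}, preprint (1997).

\bibitem{OO} A. Okounkov and G. Olshanski, \emph{Shifted Jack polynomials, binomial formula, and applications}, Math. Res. Lett. 4 (1997), 69--78.

\bibitem{RRV} J. Ram\'irez, B. Rider and B. Vir\'ag, \emph{Beta ensembles, stochastic Airy spectrum, and a diffusion}, J. Amer. Math. Soc. 24 (2011), 919--944.

\bibitem{Ro} M. R\"osler, \emph{Generalized Hermite polynomials and the heat equation for Dunkl operators}, Comm. Math. Phys. 192 (1998), 519--542.

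\bibitem{SV} A. N. Sergeev and A. P. Veselov, \emph{Deformed quantum Calogero--Moser problems and Lie superalgebras}, Comm. Math. Phys. 245 (2004), 249--278.

\end{thebibliography}

\end{document}
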